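\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dko}{d_{\mathrm{Kol}}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{Number of visits at all time scales for $\phi$-mixing dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a $\phi$-mixing system, the number of visits to a small union of cylinders $U$ during a time $t/\mu(U)$ is known to be nearly compound Poisson when $t$ is fixed. We prove that the approximation holds in total variation uniformly over all $t>0$, after rounding to the lattice that carries the limit, provided $\phi(k)=O((\log k)^{-\gamma})$ with $\gamma>1/2$. A $g$-measure shows that this fails for $\gamma=1/2$. For bounded $t$, neither a mixing rate nor a moment condition on the clusters is needed. For summable $\phi$ we give an error bound that does not depend on $t$, and whose order is attained for Bernoulli shifts.
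\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A typical orbit of an ergodic system spends a fraction $\mu(U)$ of its time in a set $U$. If $U$ is small and the orbit is followed for a time $t/\mu(U)$, the Kac scaling, then the number $W(t)$ of visits has mean close to $t$. In a mixing system the visits arrive in nearly independent clusters, so one expects $W(t)$ to be nearly compound Poisson. Gallo, Haydn and Vaienti proved this for nested unions of cylinders shrinking to an arbitrary null set. Their main theorem \cite[Theorem 5]{GHV} concerns a fixed $t$ and has three hypotheses: the measure is $\psi$-mixing, or $\phi$-mixing with summable $\phi$; the coarser cylinder approximations of the targets have summable measures; and the limiting return probabilities $\alpha_k$ satisfy $\sum k^2\alpha_k<\infty$.

A limit theorem at fixed $t$ sees only finitely many clusters. It does not describe a long record in which the target is visited many times, and the error bounds of \cite{GHV} grow with $t$. The purpose of this paper is to cover the whole range $0<t<\infty$ and to determine how much mixing this takes.

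Our main result, Theorem \ref{thm:main}, keeps only the second of the three hypotheses. For bounded $t$ the convergence holds for every $\phi$-mixing measure, and the third hypothesis turns out to be automatic. If $\phi(k)=O((\log k)^{-\gamma})$ with $\gamma>1/2$, the convergence to the same limit laws is uniform over all $t$. Theorem \ref{thm:sharp} shows that the exponent $1/2$ is the exact threshold. For a fixed set, Theorem \ref{thm:fixed} gives an error bound with a universal constant and no dependence on $t$. Theorem \ref{thm:iff} identifies the necessary and sufficient condition that can replace the remaining hypothesis when $t$ is fixed.

We do not use the Stein--Chen method. We first compare the laws in a weak metric, Zolotarev's metric of order two. We then pass to total variation by halving the observation window, which turns the error into its own square plus a small term. The threshold $1/2$ comes from an orthogonality effect: a fixed past cannot bias many well separated scales of the future by much, because the biases would add up to a detectable one (Lemma \ref{lem:scales}). The counterexample is a majority-vote chain of the type introduced by Bramson and Kalikow \cite{BK}.

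Let us place these results in the literature. Poisson laws for returns to cylinders go back to \cite{Pi,Hi}. Compound Poisson laws were obtained at periodic points in \cite{HV09} and near general null sets in \cite{HV20,GHV}. Haydn and Park \cite{HP} recently proved a compound Poisson limit for polynomially $\phi$-mixing measures, in a time scale defined through block probabilities, by extending a convolution argument of Galves and Schmitt \cite{GS}. These limit theorems are for fixed $t$. Abadi and Saussol \cite{AS} approximate the first entry time, that is, the probability of no visit, uniformly in time for all $\alpha$-mixing measures. In extreme value theory, the compound Poisson form of the limit and the role of anti-clustering conditions are classical \cite{HHL,Per}, and Theorem \ref{thm:iff} is an adaptation of that theory to cylinder sets. The main novelty here is the uniformity in $t$ and its threshold.

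For large means, Stein's method gives good compound Poisson bounds under monotonicity assumptions on the cluster law \cite{BCL}, or under aperiodicity and exponential moments \cite{BU}. The work closest to Theorem \ref{thm:fixed}(2) is that of Boutsikas and Vaggelatou \cite{BV} on finitely dependent variables. They use Zolotarev's metric, a smoothing inequality and a bound by a product of two total variation distances. These devices come from the theory of probability metrics \cite{Ra}, and we use them too.

Section \ref{sec:results} contains the statements and Section \ref{sec:discussion} discusses their hypotheses through examples. Section \ref{sec:g} treats $g$-measures and describes the counterexample. The proofs are in Sections \ref{sec:proofs} and \ref{sec:gproofs}.

\section{Main results}\label{sec:results}

Throughout, $T$ preserves a probability measure $\mu$ on $\Omega$, $\cA$ is a finite or countable measurable partition, and $\cA^n=\bigvee_{j=0}^{n-1}T^{-j}\cA$. We use these one-sided joins for invertible maps as well. Target sets have positive measure, and $\mu_U=\mu(\,\cdot\mid U)$.

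\begin{definition}
The measure $\mu$ is \emph{right $\phi$-mixing} if there is a nonincreasing sequence $\phi(k)\to0$ such that
\[
|\mu(B\cap T^{-n-k}B')-\mu(B)\mu(B')|\le\phi(k)\mu(B')
\]
for all $n\ge1$, $k\ge0$, $B\in\sigma(\cA^n)$ and $B'\in\sigma(\bigcup_m\cA^m)$. It is \emph{left $\phi$-mixing} if this holds with $\phi(k)\mu(B)$ on the right-hand side.
\end{definition}

By \emph{$\phi$-mixing} we mean either of the two properties. A $\psi$-mixing measure has both. For $U\in\sigma(\cA^n)$ and $j\le n$, let $U^j$ be the union of the atoms that meet $U$, taken from $\cA^j$ in the right case and from $T^{-(n-j)}\cA^j$ in the left case. We put $U^j=U$ for $j>n$.

\subsection{Visits to a fixed set}

For $t>0$ let
\[
W(t)=\sum_{i=0}^{\lfloor t/\mu(U)\rfloor}\ind_U\circ T^i .
\]
The compound Poisson law with parameters $t\lambda_\ell$, $\ell\ge1$, has generating function $\exp(t\sum_\ell\lambda_\ell(z^\ell-1))$. We write $\dtv$ and $\dko$ for the total variation and Kolmogorov distances, and identify a random variable with its law under $\mu$.

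Let $\tau_U=\tau_U^1<\tau_U^2<\cdots$ be the successive return times to $U$, with $\tau_U^0=0$, and let $\rho_k=\tau_U^k-\tau_U^{k-1}$. Given $K\ge1$, a \emph{cluster} is a maximal string of visits whose consecutive gaps are at most $K$. Clusters of size $\ell$ occur at the rate
\[
\lambda_\ell(K,U)=\mu_U(\rho_1>K,\ \rho_2,\dots,\rho_\ell\le K,\ \rho_{\ell+1}>K)
\]
per visit. In particular $\lambda_1(K,U)$ is the proportion of isolated visits. Let $\nu_t^{K,U}$ be the compound Poisson law with parameters $t\lambda_\ell(K,U)$. With $\phi^1(k)=\sum_{j\ge k}\phi(j)$, put
\begin{align*}
\eps_K(U)&=\phi(\lfloor K/2\rfloor)+\sum_{K/2<j\le n}\mu(U^j)+(n+K)\mu(U),\\
\eps^1_K(U)&=\phi^1(\lfloor K/2\rfloor)+\sum_{K/2<j\le n}\mu(U^j)+(n+K)\mu(U).
\end{align*}

\begin{theorem}\label{thm:fixed}
There is a universal constant $C$ such that, for every $\phi$-mixing measure $\mu$, every $U\in\sigma(\cA^n)$ and every $K\ge1$:
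\begin{enumerate}
\item $\dtv(W(t),\nu_t^{K,U})\le C(1+t)\,\eps_K(U)$ for all $t>0$;
\item $\displaystyle\sup_{t>0}\dtv(W(t),\nu_t^{K,U})\le C\,\frac{\eps^1_K(U)}{\lambda_1(K,U)}$.
\end{enumerate}
\end{theorem}

\subsection{Visits along a sequence of sets}

Consider now sets $U_n\in\sigma(\cA^n)$, not necessarily nested, with counting variables $W_n(t)$. As in \cite{GHV}, let
\[
\alpha_k(L,U)=\mu_U(\tau_U^{k-1}\le L<\tau_U^k),\qquad
\alpha_k=\lim_{L\to\infty}\lim_{n\to\infty}\alpha_k(L,U_n),\qquad
\lambda_k=\alpha_k-\alpha_{k+1}.
\]
When the $\alpha_k$ exist they are nonincreasing (see \eqref{eq:G} below). We then denote by $\nu_t$ the compound Poisson law with parameters $t\lambda_\ell$. Hypothesis (2) of \cite[Theorem 5]{GHV} reads
\begin{equation}\label{H}\tag{H}
\lim_{K\to\infty}\limsup_{n\to\infty}\sum_{j=K}^n\mu(U_n^j)=0 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\mu$ be $\phi$-mixing. Suppose that the sets $U_n\in\sigma(\cA^n)$ satisfy \eqref{H} and that the $\alpha_k$ exist.
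\begin{enumerate}
\item[(a)] The $\alpha_k$ decay exponentially and sum to $1$, and for every $t_0<\infty$,
\[
\lim_{n\to\infty}\ \sup_{t\le t_0}\dtv(W_n(t),\nu_t)=0 .
\]
\item[(b)] Suppose that $\phi(k)=O((\log k)^{-\gamma})$ for some $\gamma>1/2$, and let $d=\gcd\{\ell:\lambda_\ell>0\}$. Then
\[
\lim_{n\to\infty}\ \sup_{t>0}\dtv\big(d\lfloor W_n(t)/d\rfloor,\nu_t\big)=0
\qquad\text{and}\qquad
\lim_{n\to\infty}\ \sup_{t>0}\dko(W_n(t),\nu_t)=0 .
\]
\end{enumerate}
\end{theorem}

For Poisson and P\'olya--Aeppli limits $d=1$, so no rounding takes place. The condition on $\gamma$ cannot be relaxed.

\begin{theorem}\label{thm:sharp}
On the full shift with four symbols there are a right $\phi$-mixing measure with $\phi(k)=O((\log k)^{-1/2})$ and nested sets $U_n\in\sigma(\cA^n)$ satisfying \eqref{H}, such that $\nu_t$ is the Poisson law of mean $t$ and
\[
\sup_{t>0}\dko(W_n(t),\nu_t)\ge\tfrac1{48}\qquad\text{for all large }n .
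\]
\end{theorem}

Condition \eqref{H} implies $n\mu(U_n)\to0$. Under this weaker assumption we can say exactly when the limit at fixed $t$ is $\nu_t$.

\begin{theorem}\label{thm:iff}
Let $\mu$ be $\phi$-mixing, let $U_n\in\sigma(\cA^n)$ satisfy $n\mu(U_n)\to0$, and suppose that the $\alpha_k$ exist. The following are equivalent:
\begin{enumerate}
\item[(i)] $\lim_{K\to\infty}\limsup_{n\to\infty}\mu_{U_n}(K<\tau_{U_n}\le2n)=0$;
\item[(ii)] $\sup_{t\le t_0}\dtv(W_n(t),\nu_t)\to0$ for every $t_0<\infty$;
\item[(iii)] $\mu(W_n(t)=0)\to e^{-t\alpha_1}$ for some $t>0$.
\end{enumerate}
\end{theorem}

\section{Discussion of the results}\label{sec:discussion}

\subsection{On the assumptions}

Theorem \ref{thm:main}(a) already contains \cite[Theorem 5]{GHV}. Besides the rate, which is the subject of Theorem \ref{thm:sharp}, each remaining feature of Theorem \ref{thm:main} is needed.

\begin{itemize}
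\item \emph{Condition \eqref{H} cannot simply be deleted.} For the fair coin take $m=\lfloor n/2\rfloor$, $B=[10^{m-1}]$ and $U_n=B\cup T^{-m}B$. Since $\mu(U_n\cap T^{-j}U_n)\le4\mu(B)^2$ for $0<j<m$, we have $\alpha_1=1$. But $\mu_{U_n}(T^{-m}U_n)\ge1/2$, so condition (i) of Theorem \ref{thm:iff} fails.

\item \emph{One cannot replace $\phi$-mixing by $\alpha$- or $\beta$-mixing, at any speed.} Let $Z_j^m$, $j\in\mathbb Z$, $m\ge1$, be independent Bernoulli variables with means $q_m>0$, where $q_{m+1}/q_m\to0$. Take as symbol at time $j$ the finite set $X_j=\{m:Z_j^m=1\text{ or }Z^m_{j-m}=1\}$. The $\beta$-mixing coefficient at distance $k$ is at most $2\sum_{m>k}mq_m$, which can decay as fast as we please. The sets $U_n=\{X_0\cap[n,\infty)\neq\varnothing\}$ satisfy \eqref{H} and $\alpha_1=1$. Yet the visits come in pairs, and $W_n(t)$ converges to twice a Poisson variable of mean $t/2$.

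\item \emph{The rounding in (b) is needed.} Take the Bernoulli measure with weights $\frac12,\frac14,\frac14$ on $\{0,1,2\}$. Let $B=[20^{n-2}]$, $B'=[21^{n-2}]$ and $U_n=B\cup T^{-1}B\cup B'$. Then \eqref{H} holds, $\alpha_1=\alpha_2=\frac12$ and $d=2$. At $t_n=\mu(U_n)/\mu(B')$ the number of visits to $B'$ is asymptotically Poisson of mean $1$. It has the same parity as $W_n(t_n)$ outside an event of measure at most $2\mu(B)$. So $W_n(t_n)$ is odd with probability tending to $(1-e^{-2})/2$, whereas $\nu_{t_n}$ lives on the even integers.
\end{itemize}

\subsection{On the error bounds}

For summable $\phi$, the bound of \cite[Theorem 2]{GHV}, which uses a slightly different definition of the cluster parameters, is a constant times
\[
t\inf_{\Delta}\Big(K\frac{\phi(\Delta-n)}{\mu(U)}+\Delta\mu(U)+\phi^1(K/2)+\sum_{j=K/2}^n\mu(U^j)\Big).
\]
Theorem \ref{thm:fixed}(1) has no term with $\mu(U)$ in the denominator, and has $\phi$ in place of $\phi^1$. Theorem \ref{thm:fixed}(2) has $1/\lambda_1(K,U)$ in place of $t$. We do not know whether another choice of parameters would remove this last factor as well.

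For a Bernoulli shift, the choice $K=2n$ gives
\[
\sup_{t>0}\dtv(W(t),\nu^{2n,U}_t)\le Cn\mu(U)/\lambda_1(2n,U)
\]
for every $U\in\sigma(\cA^n)$. This order is attained. For the fair coin and $U=[10^{n-1}]$ we have $\lambda_1(2n,U)\ge1-4n\mu(U)$, and $\Var W(t)/t\to1-(2n-1)\mu(U)$ as $t\to\infty$. The law $\nu_t^{2n,U}$ has mean $t$ and finite variance at least $t$. The central limit theorem, applied to both laws, shows that the supremum is at least $c\,n\mu(U)$ for a universal $c>0$.

\section{Application to $g$-measures}\label{sec:g}

Let $T$ be the full shift on sequences $x=(x_0,x_1,\dots)$ over a finite alphabet $\cA$. Let $g>0$ be continuous, with $\sum_{a\in\cA}g(ax)=1$ for all $x$. A \emph{$g$-measure} is an invariant measure under which $g(x)$ is the conditional probability of $x_0$ given $x_1,x_2,\dots$; at least one exists \cite{Ke}. Put
\[
\var_kg=\sup\{|g(x)-g(y)|:x_i=y_i\text{ for }i<k\},\qquad v_j=\sum_{k>j}(\var_kg)^2 .
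\]
If $v_0<\infty$ the $g$-measure is unique \cite{JO}. The next estimate is obtained by block coupling, in the manner of \cite{JOP,GT}.

\begin{proposition}\label{prop:g}
If $v_0<\infty$, the $g$-measure is right $\phi$-mixing, with $\phi(j^2)\le e^{-cj}+C\sqrt{v_j}$ for constants $c,C>0$ depending on $g$.
\end{proposition}

\subsection{Visits around a point}

The following extends the limit law of \cite[Proposition 9]{GHV}, on the full shift, from summable to square summable variations, and from fixed $t$ to all $t$.

\begin{corollary}\label{cor:g}
Assume $v_0<\infty$, and let $U_n$ be the $n$-cylinder of a point $x$. Put $\vartheta=\prod_{i<m}g(T^ix)$ if $x$ has minimal period $m$, and $\vartheta=0$ if $x$ is not periodic. Then $W_n(t)$ converges in total variation to the compound Poisson law with parameters $t(1-\vartheta)^2\vartheta^{\ell-1}$. If $\var_kg=O(k^{-1/2}(\log k)^{-b})$ for some $b>1$, the convergence is uniform over $t>0$.
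\end{corollary}

\subsection{The example at the threshold}\label{sec:example}

On $\{-1,1\}^{\mathbb N_0}$ define
\begin{equation}\label{eq:BK}
g(x)=\frac12\Big(1+x_0\sum_{k\ge1}b_k\sgn(x_1+\dots+x_{3^k})\Big),\qquad b_k=\frac1{k\,3^{k/2}} .
\end{equation}
Since $\sum b_k=-\log(1-3^{-1/2})<1$, this function is positive. Moreover
\[
\var_jg\le\sum_{3^k\ge j}b_k=O(j^{-1/2}(\log j)^{-1}).
\]
The measure in Theorem \ref{thm:sharp} is the product of this $g$-measure with the fair coin on $\{0,1\}^{\mathbb N_0}$. The targets are
\[
U_n=\{x_0=1\}\times[10^{n-1}].
\]

\section{Proofs of the general theorems}\label{sec:proofs}

\subsection{Notation}

Extend the sequence of $\cA$-names to a stationary process $(X_j)_{j\in\mathbb Z}$ with law $\PP$, and view $U$ as a set of words of length $n$. In the left case put $Y_j=X_j$ and $I_j=\ind_U(X_{j-n+1},\dots,X_j)$. In the right case put $Y_j=X_{-j}$ and $I_j=\ind_U(X_{-j},\dots,X_{-j+n-1})$.

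In both cases $I_j$ is a function of $Y_{j-n+1},\dots,Y_j$. For each $i\ge1$, the event $\{I_j=1\}$ is contained in an event of probability $\mu(U^i)$ determined by $Y_{j-i+1},\dots,Y_j$. With $\cF_j=\sigma(Y_i:i\le j)$, the mixing property becomes
\begin{equation}\label{eq:mix}
|\PP(B\mid\cF_j)-\PP(B)|\le\phi(k)\quad\text{a.s., for }B\in\sigma(Y_i:i>j+k).
\end{equation}
Write $p=\mu(U)$, $S_N=I_1+\dots+I_N$ and $\bar S_N=S_N-Np$, and let $F_N$ be the law of $S_N$. Then $W(t)$ has law $F_N$ with $N=\lfloor t/p\rfloor+1$, so that $|Np-t|\le p$. We abbreviate $\eps_K(U)$ and $\eps_K^1(U)$ to $\eps_K$ and $\eps_K^1$. Until Section \ref{sec:b}, $C$ denotes universal constants.

Products of signed measures on $\mathbb Z$ are convolutions, $1=\delta_0$, $D=\delta_1-\delta_0$, and $\|\cdot\|$ is the $\ell^1$ norm. Let $\nabla h(x)=h(x+1)-h(x)$, and let $i\in\{1,2\}$. If a signed measure $E$ has a finite absolute moment of order $i$, and its moments of order less than $i$ vanish, then $E=D^iR$ for a unique $R\in\ell^1$. We set
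\[
\zeta_i(E)=\|R\|=\sup\{E(h):|\nabla^ih|\le1\}.
\]
Convolution with a probability measure does not increase $\zeta_i$, and $\|EQ\|\le\zeta_2(E)\|D^2Q\|$.

Let $G_j$ be the law of $S_j$ given $I_0=1$. Comparing $I_0+S_j$ with $S_j$ gives
\begin{equation}\label{eq:step}
F_{j+1}-F_j=pDG_j .
\end{equation}
The same identity holds for the reversed sequence, and $F_j$ is unchanged by reversal. Hence so is $G_j$, and in both cases
\begin{equation}\label{eq:G}
G_j\{k-1\}=\alpha_k(j,U),\qquad \frac{\PP(S_r\ge k)}{rp}=\frac1r\sum_{j<r}\alpha_k(j,U).
\end{equation}
The second identity follows by summing \eqref{eq:step}. Letting $n\to\infty$ and then $r\to\infty$ in it shows that the $\alpha_k$ are nonincreasing.

Finally, let $Q_t$ be compound Poisson with parameters $t\lambda_\ell$, where $\sum\lambda_\ell\le1$. Then $\|Q_s-Q_t\|\le2|s-t|$, and
\begin{equation}\label{eq:smooth}
\|(\delta_\ell-1)Q_t\|\le(t\lambda_\ell)^{-1/2}.
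\end{equation}
Indeed, $Q_t$ has as a convolution factor the law of $\ell\Pi$, with $\Pi$ Poisson of mean $s=t\lambda_\ell$, and $\sum_k|\PP(\Pi=k-1)-\PP(\Pi=k)|=\EE|\Pi/s-1|\le s^{-1/2}$.

\subsection{Proof of Theorem \ref{thm:fixed}}

\begin{lemma}\label{lem:short}
For $K\le M\le2(n+K)$, almost surely,
\[
\PP(S_M>S_K\mid\cF_0)\le2\eps_K,\qquad \EE[S_M-S_K\mid\cF_0]\le2\eps_K^1 .
\]
\end{lemma}

\begin{proof}
Let $k=\lfloor K/2\rfloor$. For $K<j\le M$, the event $\{I_j=1\}$ lies in an event of $\sigma(Y_i:i>k)$ of probability $\mu(U^{j-k})$. The union of these events has probability at most $\sum_{K/2<i\le n}\mu(U^i)+Mp$. One application of \eqref{eq:mix}, to the union, gives the first bound. For the second, sum over $j$ the inequality $\PP(I_j=1\mid\cF_0)\le\phi(\lfloor j/2\rfloor)+\mu(U^{\lceil j/2\rceil})$.
\end{proof}

Put $a_k=\sum_{\ell\ge k}\lambda_\ell(K,U)$ and $a=\sum_{k\ge1}a_k\delta_{k-1}$, so that $\nu_t^{K,U}=\exp(tDa)$.

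\begin{lemma}\label{lem:cluster}
If $\eps_K\le1/4$, then $a$ is a probability measure, $\|a-G_K\|\le4\eps_K$ and $\zeta_1(a-G_K)\le8\eps_K^1$.
\end{lemma}

\begin{proof}
Condition on $I_0=1$, and let $\Lambda$ be the number of visits after time $0$ in the cluster of $0$. For $i\ge1$ let $V_i=S_{(i+1)K}-S_{iK}$. By Lemma \ref{lem:short}, given $\cF_{(i-1)K}$, the variable $V_i$ is positive with probability at most $2\eps_K\le1/2$ and has mean at most $2\eps_K^1$.

The cluster can meet $(iK,(i+1)K]$ only if $V_i,V_{i-2},V_{i-4},\dots$ are all positive, and $V_{i-2}$ is $\cF_{(i-1)K}$-measurable. This has probability at most $2^{-\lceil i/2\rceil}$, so $\Lambda<\infty$ a.s. The sequence of gaps is stationary given $I_0=1$, so by recurrence the cluster is also finite towards the past. By the same stationarity, for each $k\le\ell$, the visit at $0$ is the $k$th from the end of a cluster of size $\ell$ with probability $\lambda_\ell(K,U)$. Thus $\Lambda$ has law $a$.

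Now $\Lambda\ge S_K$, with equality when $V_1=0$, which gives the norm bound. Successive conditioning gives $\EE[\Lambda-S_K\mid I_0=1]\le\sum_{i\ge1}2\eps_K^1\,2^{1-\lceil i/2\rceil}=8\eps_K^1$.
\end{proof}

\begin{lemma}\label{lem:decouple}
For all $N,M\ge0$,
\begin{equation}\label{eq:conv}
\|F_{N+M}-F_NF_M\|\le C\big(\phi(K)+(n+K)p\big).
\end{equation}
For $j\ge K$ we have $\|G_j-G_KF_j\|\le C\eps_K$ and $\zeta_1(G_j-G_KF_j)\le C\eps_K^1$.
\end{lemma}

\begin{proof}
For \eqref{eq:conv}, delete the first $n+K$ terms of the second block, or all of them if there are fewer. This changes the sum with probability at most $(n+K)p$, and \eqref{eq:mix} applies to what is left.

For the other bounds let $M=\min(j,n+2K)$, and let $G'$ be the law of $S_K+(S_j-S_M)$ given $I_0=1$. Lemma \ref{lem:short} gives $\|G_j-G'\|\le4\eps_K$ and $\zeta_1(G_j-G')\le2\eps_K^1$. Also $\|F_j-F_{j-M}\|\le2Mp$ and $\zeta_1(F_j-F_{j-M})\le Mp$. It remains to compare $G'$ with $G_KF_{j-M}$. They are equal if $M=j$, so let $M=n+2K$.

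Conditioning on $\cF_K$ and using \eqref{eq:mix} gives $\|G'-G_KF_{j-M}\|\le2\phi(K)$. If $|\nabla h|\le1$ and $x\in\mathbb Z$, write
\[
h(x+S_j-S_M)=h(x)+\sum_{i=M+1}^jI_i\,\nabla h(x+S_j-S_i).
\]
The $i$th term is bounded by $1$ and depends only on the $Y_l$ with $l>i-n$. Conditioning on $\cF_K$ therefore changes its mean by at most $2\phi(i-n-K)$. Summing over $i$ and taking $x=S_K$ gives $\zeta_1(G'-G_KF_{j-M})\le2\phi^1(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
We may assume $\eps_K\le1/4$, as otherwise both bounds are trivial. Let $Q_t=\exp(tDa)$ and $E_N=F_N-Q_{Np}$. Since $\|Q_{Np}-Q_t\|\le2p$ when $|Np-t|\le p$, it suffices to estimate $E_N$.

For $N\le K$, both $F_N$ and $Q_{Np}$ give mass at least $1-Kp$ to $0$, so $\|E_N\|\le2Kp$. For $N>K$,
\begin{equation}\label{eq:duhamel}
E_N=Q_{(N-K)p}E_K+\sum_{j=K}^{N-1}Q_{(N-1-j)p}\,(F_{j+1}-Q_pF_j),
\end{equation}
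and by \eqref{eq:step},
\[
F_{j+1}-Q_pF_j=pD(G_j-aF_j)-(Q_p-1-pDa)F_j .
\]
Expanding the exponential gives $Q_p-1-pDa=D^2R$ with $\|R\|\le2p^2$. By Lemmas \ref{lem:cluster} and \ref{lem:decouple}, each term of the sum in \eqref{eq:duhamel} has norm at most $Cp\,\eps_K$. This proves (1).

For (2) we may assume $\eps_K^1<\infty$ and $\lambda_1:=\lambda_1(K,U)>0$. The same lemmas show that each term of the sum has $\zeta_2$ at most $Cp\,\eps^1_K$. By \eqref{eq:smooth}, $\|D^2Q_s\|\le\|DQ_{s/2}\|^2\le2/(s\lambda_1)$. Hence, for all $N$ and all $s>0$,
\begin{equation}\label{eq:smoothed}
\|E_NQ_s\|\le2Kp+C\eps_K^1\frac{Np}{s\lambda_1}.
\end{equation}
For $N\ge2$ put $N'=\lfloor N/2\rfloor$ and $N''=\lceil N/2\rceil$. Then
\begin{equation}\label{eq:square}
E_N=(F_N-F_{N'}F_{N''})+E_{N'}Q_{N''p}+E_{N''}Q_{N'p}+E_{N'}E_{N''}.
\end{equation}
Since $N'\le N''\le2N'$, the estimates \eqref{eq:conv} and \eqref{eq:smoothed} give
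\[
\|E_N\|\le x+\|E_{N'}\|\,\|E_{N''}\|,\qquad x=C\eps_K^1/\lambda_1,
\]
and we may take $C$ so large that $\|E_1\|\le x$. If $x\le1/4$, induction gives $\|E_N\|\le x+4x^2\le2x$ for all $N$. If $x>1/4$, then $\|E_N\|\le2\le8x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:iff}}

Take $K=2n$, and note that $\eps_{2n}(U_n)=\phi(n)+3n\mu(U_n)\to0$. By Theorem \ref{thm:fixed}(1) we may replace $W_n(t)$ by $\nu_t^{2n,U_n}$ in (ii) and (iii). Let $a_k^{(n)}=\sum_{\ell\ge k}\lambda_\ell(2n,U_n)$. By Lemma \ref{lem:cluster} and \eqref{eq:G}, $a_k^{(n)}-\alpha_k(2n,U_n)\to0$ for each $k$.

Thus (iii) says that $\alpha_1(2n,U_n)\to\alpha_1$. This is equivalent to (i), because
\[
\mu_{U_n}(K<\tau_{U_n}\le2n)=\alpha_1(K,U_n)-\alpha_1(2n,U_n)\ge0 .
\]
Clearly (ii) implies (iii). Assume now (i). The gaps $\rho_i$ all have the same law under $\mu_U$, so
\[
0\le\sum_{j\le k}\big(\alpha_j(K,U)-\alpha_j(2n,U)\big)=\mu_U(K<\tau_U^k\le2n)\le k\,\mu_U(K/k<\tau_U\le2n).
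\]
It follows that $a_k^{(n)}\to\alpha_k$ for each $k$. Since $a^{(n)}_k$ is nonincreasing in $k$ with sum $1$, we have $a_k^{(n)}\le1/k$. Therefore $\sum_\ell|\lambda_\ell(2n,U_n)-\lambda_\ell|\to0$. The norm $\|\nu_t^{2n,U_n}-\nu_t\|$ is at most $2t$ times this sum, and (ii) follows. \qed

\subsection{Proof of Theorem \ref{thm:main}(a)}

The next lemma is a form of Ottaviani's inequality; compare \cite{Pel}.

\begin{lemma}\label{lem:tails}
Suppose that $\eps_K\le1/12$, that $y\ge K$, and that $\PP(|\bar S_m|>y)\le1/12$ for all $m\le M$. Then for all integers $r\ge0$,
\[
\PP\Big(\max_{m\le M}|\bar S_m|>5ry\ \Big|\ \cF_0\Big)\le2^{-r}\quad\text{a.s.}
\]
\end{lemma}

\begin{proof}
Let $m\le M$ and $m'=\min(m,n+K)$. On $\{S_{n+K}=S_K\}$ we have $|\bar S_{m'}|\le K\le y$, since $m'p\le1$. Apply Lemma \ref{lem:short} to this event, and \eqref{eq:mix} to $\bar S_m-\bar S_{m'}$. This gives
\[
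\PP(|\bar S_m|>2y\mid\cF_0)\le2\eps_K+\phi(K)+\tfrac1{12}\le\tfrac13 .
\]
By stationarity the same bound holds for increments after any time, given the past up to that time. Let $\theta$ be the first time at which $|\bar S_m|>4y$. Decomposing according to the value of $\theta$,
\[
\tfrac13\ge\PP(|\bar S_M|>2y\mid\cF_0)\ge\PP(\theta\le M,\ |\bar S_M-\bar S_\theta|\le2y\mid\cF_0)\ge\tfrac23\,\PP(\theta\le M\mid\cF_0).
\]
So $\PP(\theta\le M\mid\cF_0)\le1/2$. The steps of $\bar S$ are at most $1\le y$ in size. After first passing the level $5ry$, the process $|\bar S|$ thus needs an increment larger than $4y$ to pass $5(r+1)y$. The claim follows by induction on $r$.
\end{proof}

Condition \eqref{H} gives $n\mu(U_n)\to0$, and hence $\lim_K\limsup_n\eps_K(U_n)=0$. By \eqref{eq:G} and Lemma \ref{lem:short},
\[
\alpha_1(K,U_n)-\alpha_1(2n,U_n)=\PP(S_K=0,\,S_{2n}>0\mid I_0=1)\le2\eps_K(U_n)
\]
for $K\le 2n$. So condition (i) of Theorem \ref{thm:iff} holds, and the convergence in (a) follows.

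From now on fix $K$ such that $\eps_K(U_n)\le1/12$ for all large $n$. Given $L$, take $n$ so large that $Lp\le1/12$. Then $\PP(|\bar S_m|>K)\le\PP(S_m>0)\le1/12$ for $m\le L$, so Lemma \ref{lem:tails} applies with $y=K$ and $M=L$. It gives
\[
\sum_{k\le5rK+2}\alpha_k(L,U_n)\ge1-2^{-r}.
\]
This bound passes to the limit. Hence $\sum\alpha_k=1$ and the $\alpha_k$ decay exponentially. \qed

\subsection{Dependence between the past and a single scale}

Let $\cG_k=\sigma(Y_i:2^k/k^4<i\le2^k)$, and let
\[
\beta_k=\lim_{m\to\infty}\sum_B\PP(B)\,\theta_k(B),\qquad\theta_k(B)=\max_{B'\in\cG_k}\big(\PP(B'\mid B)-\PP(B')\big),
\]
where $B$ runs over the atoms of $\sigma(Y_{-m},\dots,Y_0)$ of positive probability. The limit is monotone. It is the coefficient of absolute regularity between $\cF_0$ and $\cG_k$, and it does not depend on $U$.

The obvious bound $\beta_k=O(k^{-\gamma})$ is summable only for $\gamma>1$, and Ibragimov's classical condition $\sum\phi(2^k)^{1/2}<\infty$ \cite{Ib} would require $\gamma>2$. We gain by treating many scales together.

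\begin{lemma}\label{lem:scales}
If $\phi(j)=O((\log j)^{-\gamma})$ with $\gamma>1/2$, then $\sum_k\beta_k\log^2k<\infty$.
\end{lemma}

\begin{proof}
Let $L$ be large. Put $\phi_*=\phi(\lfloor2^L/(2L)^4\rfloor)=O(L^{-\gamma})$ and $q=\lceil4\log_2(2L)\rceil+1$. Let $k_1<\dots<k_s$ be the integers of $[L,2L)$ in one residue class modulo $q$. The window defining $\cG_{k_{i+1}}$ starts after $2^{k_i+1}$, and all the windows start after $2^L/(2L)^4$.

Fix an atom $B$. Choose $B_i\in\cG_{k_i}$ attaining $\theta_{k_i}(B)$, and put
\[
Z=\sum_{i=1}^s(\ind_{B_i}-\PP(B_i)).
\]
Consider the filtration $\cF_0,\cF_{2^{k_1}},\dots,\cF_{2^{k_s}}$. By \eqref{eq:mix}, the conditional mean of each summand given the preceding $\sigma$-algebra is at most $\phi_*$ in modulus. So $Z$ is within $L\phi_*$ of a martingale with at most $L$ increments, each bounded by $1$. With $x=L\phi_*+2\sqrt{L\log L}$, the Azuma--Hoeffding inequality gives
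\[
\PP(|Z|>x\mid\cF_0)\le2L^{-2}.
\]
This bound therefore holds under both $\PP$ and $\PP(\cdot\mid B)$. Apply \eqref{eq:mix} once more, now to $Z\ind_{|Z|\le x}$, and use $|Z|\le L$ on the rest. We obtain
\[
\sum_{i=1}^s\theta_{k_i}(B)=\EE[Z\mid B]-\EE Z\le2x\phi_*+4/L .
\]
Average over $B$, let $m\to\infty$, and add up the $q$ residue classes:
\[
\sum_{L\le k<2L}\beta_k=O\Big(\log L\,\big(L^{1-2\gamma}+L^{1/2-\gamma}\sqrt{\log L}+L^{-1}\big)\Big).
\]
After multiplication by $\log^2(2L)$, the right-hand side is summable over $L=2^i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(b)}\label{sec:b}

Now $U=U_n$, $Q_t=\nu_t$ and $E_N=F_N-Q_{Np}$. By (a), $Q_t$ has mean $t$ and variance $\sigma^2t$, where $\sigma^2=\sum\ell^2\lambda_\ell<\infty$. So $E_N$ has zero mass and zero mean, and
\begin{equation}\label{eq:var}
\Var S_N\le\sigma^2Np+2\zeta_2(E_N).
\end{equation}
In this subsection $C$ may depend on the $\lambda_\ell$ and on the $K$ fixed above, but not on $n$, $N$, $k$ or the parameter $A\ge4$. Terms $o(1)$ tend to $0$ as $n\to\infty$ with $A$ fixed, uniformly in $N$ and $k$.

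\smallskip
\emph{Step 1: bounded times.} By (a), $\sup_{Np\le A}\|E_N\|=o(1)$. Since $\EE|\bar S_m|\le2mp$, Lemma \ref{lem:tails} applies with $y=K+24A$ and $M=\lfloor A/p\rfloor$. So the laws $F_N$ with $Np\le A$ have exponential tails, uniformly in $n$. The same is true of the laws $Q_t$ with $t\le A$. A test function for $\zeta_2$ can be normalised by $h(0)=h(1)=0$, and then $|h(x)|\le x^2$. Hence
\begin{equation}\label{eq:base}
\sup_{Np\le A}\zeta_2(E_N)=o(1).
\end{equation}

\smallskip
\emph{Step 2: the weak estimate at all times.} We claim that
\begin{equation}\label{eq:weak}
\lim_{n\to\infty}\ \sup_{Np\ge1}\frac{\zeta_2(E_N)}{Np}=0 .
\end{equation}
Let $k_0$ be the largest integer with $2^{k_0}p\le A$, and put
\[
z_k=\max\{\zeta_2(E_N)/(Np):2^{k-1}\le N\le2^k\}.
\]
Then $k_0\to\infty$, and $z_{k_0}=o(1)$ by \eqref{eq:base}. Let $n$ be large and $k\ge k_0$, and suppose that $z_{k_0},\dots,z_k\le1$. By \eqref{eq:var} and \eqref{eq:base}, $\Var S_m\le C(1+mp)$ for $m\le2^k$. Chebyshev's inequality and Lemma \ref{lem:tails} then give
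\begin{equation}\label{eq:exp}
\PP\big(|\bar S_m|>Cr\sqrt{2^kp}\,\big)\le2^{-r},\qquad m\le2^k,\ r\ge1.
\end{equation}

Take $2^k\le N\le2^{k+1}$. Its halves $N'=\lfloor N/2\rfloor$ and $N''=\lceil N/2\rceil$ lie in $[2^{k-1},2^k]$. From $E_N=(F_N-F_{N'}F_{N''})+E_{N'}F_{N''}+Q_{N'p}E_{N''}$ we get
\begin{equation}\label{eq:subadd}
\zeta_2(E_N)\le z_kNp+\zeta_2(F_N-F_{N'}F_{N''}).
\end{equation}
To estimate the last term, put $m=\min(N'',n+\lceil2^k/k^4\rceil)$ and
\[
\Sigma=I_{-N'+1}+\dots+I_0,\qquad V=S_m,\qquad V'=S_{N''}-S_m .
\]
Let $\tilde\Sigma$ be a copy of $\Sigma$ independent of everything else. Let $x_0,w_0,w_0'$ be the integer parts of the means of $\Sigma,V,V'$. Given $h$ with $|\nabla^2h|\le1$, define
\[
H(x,y)=h(x+y)-h(x_0+y)-h(x+w_0+w_0')+h(x_0+w_0+w_0').
\]
Then $H(x,w_0+w_0')=0$ and $|H(x,y)-H(x,y')|\le|x-x_0|\,|y-y'|$. Moreover
\[
(F_N-F_{N'}F_{N''})(h)=\EE H(\Sigma,V+V')-\EE H(\tilde\Sigma,V+V').
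\]
Replace $V$ by $w_0$ in both expectations. We have $mp\le1+2^kp/k^4$, so by the Cauchy--Schwarz inequality the cost is at most
\[
C\sqrt{2^kp}\,\sqrt{1+mp}\le C\,2^kp\,\big((2^kp)^{-1/2}+k^{-2}\big).
\]
Next, $\Sigma$ is $\cF_0$-measurable and $V'$ is $\cG_k$-measurable. So the laws of $(\Sigma,V')$ and $(\tilde\Sigma,V')$ are within $\beta_k$ in total variation. Under either law, \eqref{eq:exp} shows that $|H(\,\cdot\,,w_0+V')|$ exceeds $Cr^22^kp$ with probability at most $2^{1-r}$. Truncating at the level $r=\lceil4\log_2k\rceil$ gives
\[
|\EE H(\Sigma,w_0+V')-\EE H(\tilde\Sigma,w_0+V')|\le C\,2^kp\,(\beta_k\log^2k+k^{-2}).
\]
Inserting these estimates in \eqref{eq:subadd}, we find
\[
z_{k+1}\le z_k+C\big((2^kp)^{-1/2}+k^{-2}+\beta_k\log^2k\big).
\]
By Lemma \ref{lem:scales}, and because $k_0\to\infty$, the sum of these increments over all $k\ge k_0$ is at most $CA^{-1/2}+o(1)$. If $A$ is large and then $n$ is large, the hypothesis $z_k\le1$ therefore propagates to every $k$, and $\sup_{k\ge k_0}z_k\le CA^{-1/2}+o(1)$. Together with \eqref{eq:base}, and since $A$ is arbitrary, this proves \eqref{eq:weak}.

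\smallskip
\emph{Step 3: total variation.} The number $d$ is an integer combination of finitely many $\ell$ with $\lambda_\ell>0$. So \eqref{eq:smooth} gives
\begin{equation}\label{eq:dsmooth}
\|(\delta_d-1)Q_t\|\le Ct^{-1/2},\qquad\|(\delta_d-1)^2Q_t\|\le C/t .
\end{equation}
Let $u=d^{-1}(\delta_0+\dots+\delta_{d-1})$ and $e_N=\|E_Nu\|$. We have $Du=(\delta_d-1)/d$, and $u-u^2=(\delta_d-1)R$ with $\|R\|\le1$. Also, \eqref{eq:conv} with $n$ in place of $K$ shows that $\|F_{N+M}-F_NF_M\|=o(1)$, uniformly in $N$ and $M$.

For $Np\le A$, Step 1 gives $e_N=o(1)$. Let $Np>A$, and put $M=\lfloor A/p\rfloor$. Then $\|F_N-F_{N-M}Q_{Mp}\|=o(1)$, so by \eqref{eq:dsmooth},
\[
\|E_N(u-u^2)\|\le\|(\delta_d-1)F_N\|+\|(\delta_d-1)Q_{Np}\|\le CA^{-1/2}+o(1).
\]
Now multiply the identity \eqref{eq:square} by $u^2$. By \eqref{eq:weak} and \eqref{eq:dsmooth},
\[
\|E_{N'}Q_{N''p}u^2\|\le\zeta_2(E_{N'})\,\|(\delta_d-1)^2Q_{N''p}\|=o(1),
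\]
and the same holds with $N'$ and $N''$ exchanged. Therefore
\[
e_N\le CA^{-1/2}+o(1)+e_{N'}e_{N''}.
\]
The induction used for Theorem \ref{thm:fixed}(2) gives $\sup_Ne_N\le2CA^{-1/2}+o(1)$ for every large $A$. Hence $\sup_Ne_N\to0$.

The law $Q_{Np}$ is carried by $d\mathbb Z$, so for every $j$,
\[
\PP(d\lfloor S_N/d\rfloor=dj)-Q_{Np}\{dj\}=d\,(E_Nu)\{dj+d-1\}.
\]
Since $\|Q_{Np}-Q_t\|\le2p$ for $N=\lfloor t/p\rfloor+1$, the first assertion of (b) follows.

For the second, note that $0\le W_n(t)-d\lfloor W_n(t)/d\rfloor<d$. Hence $\dko(W_n(t),\nu_t)$ exceeds the distance just estimated by at most the largest atom of $\nu_t$. This atom is at most $Ct^{-1/2}$ by \eqref{eq:dsmooth}. Use this for $t>A$, use (a) for $t\le A$, and let $A\to\infty$. \qed

\section{Proofs of the results on $g$-measures}\label{sec:gproofs}

\begin{proof}[Proof of Proposition \ref{prop:g}]
In the notation $Y_j=X_{-j}$, a $g$-measure is a stationary chain with $\PP(Y_1=a\mid\cF_0)=g(aY_0Y_{-1}\cdots)$. Let $P^\omega$ be the law of $(Y_1,Y_2,\dots)$ when the chain starts from the past $\omega$.

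Suppose that $\omega$ and $\omega'$ agree in their last $j$ symbols. Along a common continuation, the Kullback--Leibler divergence between the two transition laws at step $i$ is at most their $\chi^2$ divergence, hence at most $|\cA|(\var_{j+i}g)^2/\min g$. By the chain rule, $\mathrm{KL}(P^\omega\|P^{\omega'})\le Cv_j$. We use the inequalities $\dtv\le\sqrt{\mathrm{KL}/2}$ and $\dtv\le1-\frac12e^{-\mathrm{KL}}$ \cite[Lemmas 2.5 and 2.6]{Ts}. They give $\dtv(P^\omega,P^{\omega'})\le C\sqrt{v_j}$ for such pasts, and $\dtv(P^\omega,P^{\omega'})\le e^{-c}$ for arbitrary pasts, with $c>0$.

Start now from two arbitrary pasts. Couple successive blocks of length $j$ maximally until the two chains agree on a whole block. From then on, couple their entire futures maximally. The chains agree at all times after $j^2$ outside an event of probability at most $e^{-cj}+C\sqrt{v_j}$. Integrating one of the pasts against the stationary law gives \eqref{eq:mix} with this bound. The coupling also shows that the chain started from any past converges to the stationary one.
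\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:g}]
Condition \eqref{H} holds because $\mu(U_n^j)\le(\max g)^j$. For fixed $L$ and large $n$, a return to $U_n$ at a time $j\le L$ is possible only if $T^jx=x$. If $x$ has minimal period $m$ and $km\le L$, then $U_n\cap\{\tau_{U_n}^k\le L\}=U_{n+km}$ for large $n$. By continuity of $g$, $\mu(U_{n+km})/\mu(U_n)\to\vartheta^k$. So $\alpha_k=(1-\vartheta)\vartheta^{k-1}$ in all cases, as in \cite{GHV}, and $d=1$. Now apply Proposition \ref{prop:g} and Theorem \ref{thm:main}. Under the last hypothesis $v_j=O((\log j)^{1-2b})$, so we can take $\gamma=b-\frac12>\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take the measure and the sets of Section \ref{sec:example}. The measure is a $g$-measure on four symbols with $v_j=O(1/\log j)$. By Proposition \ref{prop:g}, $\phi(k)=O((\log k)^{-1/2})$. We have $\mu(U_n^j)\le2^{-j}$, so \eqref{H} holds. The word $10^{n-1}$ does not overlap itself, so $\alpha_1=1$ and $\nu_t$ is Poisson of mean $t$.

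Let $(\xi_j)$ be the stationary $\pm1$ chain with transition function \eqref{eq:BK}. We first show that
\begin{equation}\label{eq:super}
\Var(\xi_1+\dots+\xi_M)/M\to\infty .
\end{equation}
Put $b_0=1-\sum_{k\ge1}b_k>0$. Take independent fair signs $c_j$, and independent selectors $s_j$ with $\PP(s_j=k)=b_k$ for $k\ge0$. Start the chain with $\xi_j=c_j$ for $j\le-J$. For $j>-J$ set
\[
\xi_j=\begin{cases}c_j&\text{if }s_j=0,\\ \sgn(\xi_{j-1}+\dots+\xi_{j-3^k})&\text{if }s_j=k\ge1.\end{cases}
\]
This chain has the transition function \eqref{eq:BK}. Its finite-dimensional laws converge to the stationary ones as $J\to\infty$.

Given the selectors, each $\xi_j$ is an odd nondecreasing function of finitely many signs. By Harris' inequality, nondecreasing functions of independent variables are nonnegatively correlated. Consequently $\EE[ff']\ge0$ whenever $f$ and $f'$ are odd nondecreasing functions of finitely many $\xi_j$. Likewise, with $\chi=\sgn(c_1+\dots+c_M)$, we have $\EE[\xi_j\chi]\ge b_0\EE[c_j\chi]$, by discarding the nonnegative contribution of $\{s_j\ne0\}$. Hence
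\[
\EE|\xi_1+\dots+\xi_M|\ge\sum_{j=1}^M\EE[\xi_j\chi]\ge b_0\,\EE|c_1+\dots+c_M|\ge b_0\sqrt{M/2},
\]
by Khintchine's inequality. These properties pass to the stationary chain, which is centred. For that chain,
\begin{align*}
\sum_{j=1}^{3^m}\EE[\xi_0\xi_{-j}]
&=\sum_{k\ge1}b_k\,\EE\Big[\sgn(\xi_{-1}+\dots+\xi_{-3^k})\sum_{j=1}^{3^m}\xi_{-j}\Big]\\
&\ge\sum_{k=1}^mb_k\,\EE|\xi_{-1}+\dots+\xi_{-3^k}|\ \ge\ \frac{b_0}{\sqrt2}\sum_{k=1}^m\frac1k .
\end{align*}
The covariances are thus nonnegative and not summable, which proves \eqref{eq:super}.

The indicator $I_j$ is $\frac12(1+\xi_j)$ times an indicator of mean $2^{-n}$ that depends only on the fair coin. So, for each fixed $n$,
\begin{equation}\label{eq:superS}
\frac{\Var S_M}{M}\ge\frac{\Var\EE[S_M\mid\xi]}{M}=4^{-n-1}\,\frac{\Var(\xi_1+\dots+\xi_M)}{M}\longrightarrow\infty\qquad(M\to\infty).
\end{equation}

Fix $K$ such that $\eps_K(U_n)\le1/12$ for all large $n$. Suppose that $\sup_t\dko(W_n(t),\nu_t)<1/48$ for one such $n$. For $1\le m\le M$, the variable $S_m$ has the law of $W_n(t)$ for some $t\le Mp$ with $|t-mp|\le p$. With $y=K+1+5\sqrt{Mp}$, Chebyshev's inequality for the Poisson law gives
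\[
\PP(|\bar S_m|>y)\le\tfrac1{25}+\tfrac2{48}<\tfrac1{12}.
\]
Lemma \ref{lem:tails} then yields $\Var S_M\le Cy^2=O(M)$, which contradicts \eqref{eq:superS}.
\end{proof}

\end{document}
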